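\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\fC{\mathfrak{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fsl{\mathfrak{sl}_2}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\co{\colon}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Ad{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{queAlph}{Question}
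\renewcommand{\thequeAlph}{\Alph{queAlph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Hyperbolic triangles and 3--manifold groups]{Hyperbolic triangles and closed hyperbolic 3--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\pi$--rotations about the midpoints of the sides of a hyperbolic triangle generate a group which is almost never discrete. We prove that for a dense set of triangles, the even subgroup of this group is the fundamental group of a closed hyperbolic 3--manifold. More generally, every pair generating a dense subgroup of $\PSL(2,\bR)$ or of $\SO(3)$ is a limit of pairs generating closed hyperbolic 3--manifold groups, and the volumes of the manifolds are bounded by an absolute constant. Among triangles of a fixed area $\varphi$, we show that torsion-free non-free groups occur if and only if $\varphi\notin\bQ\pi$, and that they then occur densely.
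\end{abstract}
\maketitle

\section{Introduction}

Draw a triangle in the hyperbolic plane, and let $P,Q,R$ be the $\pi$--rotations about the midpoints of its sides. By the \emph{group of the triangle} we mean the subgroup of $\PSL(2,\bR)$ generated by
\[X=QR,\qquad Y=RP,\qquad Z=PQ.\]
Since this group is almost never discrete, the theory of Fuchsian groups says little about it. Which abstract groups arise in this way?

Kim, Koberda, Lee, Ohshika and Tan \cite{KKLOT} proved that for all but countably many areas, a very general triangle of that area has a free group. They also found dense sets of triangles whose groups satisfy relations, without identifying those groups. In an appendix to their paper, Gao exhibited by computer five triangles of a very different kind. The group of each is Galois conjugate to a cocompact lattice in $\PSL(2,\bC)$, and is the fundamental group of a closed hyperbolic 3--manifold. These were the first known triangles with a torsion-free non-free group, and they suggest two questions (cf.~\cite[Questions A.1 and 1.8]{KKLOT}).

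\begin{queAlph}\label{q:A}
How common are the triangles whose group is a closed hyperbolic 3--manifold group?
\end{queAlph}

\begin{queAlph}\label{q:B}
For which areas is there a triangle whose group is torsion-free and not free? Are such triangles dense among those of the given area?
\end{queAlph}

We use the following coordinates. A representation of
\[F_2=\form{X,Y,Z\mid XYZ=1}\]
into $\SL(2,\bC)$ has a \emph{character} $\xi=(x,y,z)=(\tr X,\tr Y,\tr Z)$, and
\[\tr[X,Y]=\kappa(\xi):=x^2+y^2+z^2-xyz-2.\]
If $\kappa(\xi)\ne2$, then $\xi$ determines the representation up to conjugacy, and we write $\rho_\xi$ for its projection to $\PSL(2,\bC)$. For $\theta\in(0,2\pi)$, the triangles of area $\pi-\theta/2$ are parametrized by the \emph{Fricke--Klein space}
\[\fC_\theta=\{\xi\in(2,\infty)^3\mid\kappa(\xi)=-2\cos(\theta/2)\},\]
and the group of the triangle $\xi$ is $\rho_\xi(F_2)$ \cite{Go03,KKLOT}. This is also the holonomy group of a hyperbolic torus with one cone point of angle $\theta$. The union $\fC$ of the spaces $\fC_\theta$ is open in $\bR^3$.

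Our first result answers Question~\ref{q:A}. Far from being sporadic, such triangles are dense.

\begin{thm}[cf.~Theorem~\ref{t:cone}]\label{t:triangles}
There is a sequence of closed hyperbolic 3--manifolds $M_n$, all Dehn fillings of a single cusped manifold, with the following property. For every nonempty open set $O\subseteq\fC$ and all sufficiently large $n$, there is a point $\xi\in O$ such that $\rho_\xi(F_2)\cong\pi_1(M_n)$.
\end{thm}

In fact, a proportion bounded away from zero of the Galois conjugates of the holonomy of $M_n$ lie in $O$. The phenomenon is not special to triangles, and our main theorem covers all dense two--generator subgroups.

\begin{thm}\label{t:main}
Let $G$ be $\PSL(2,\bR)$ or $\SO(3)$. Every pair of elements generating a dense subgroup of $G$ is a limit of pairs in $G$, each of which generates a group isomorphic to the fundamental group of a closed hyperbolic 3--manifold. The manifolds can be chosen among the Dehn fillings of two fixed cusped hyperbolic manifolds. In particular, their volumes are bounded by an absolute constant.
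\end{thm}

Some hypothesis is necessary, since the Schottky pairs in $\PSL(2,\bR)$ form an open set and generate free groups.

\begin{cor}\label{c:tuples}
Let $k\ge2$. The $k$--tuples generating closed hyperbolic 3--manifold groups are dense in $\SO(3)^k$. In $\PSL(2,\bR)^k$, their closure contains every tuple in which two of the entries generate a dense subgroup.
\end{cor}

Our last result answers Question~\ref{q:B} for every area.

\begin{thm}[cf.~Theorem~\ref{t:fixed}]\label{t:fixed-intro}
Let $\theta\in(0,2\pi)$. The set of $\xi\in\fC_\theta$ such that $\rho_\xi(F_2)$ is torsion-free and not free is empty if $\theta\in\bQ\pi$, and is dense in $\fC_\theta$ otherwise. If $\cos\theta$ is transcendental, then $\rho_\xi(F_2)$ is a hyperbolic two-bridge link group for a dense set of $\xi\in\fC_\theta$.
\end{thm}

\begin{rem}
It is known that an indiscrete free subgroup of a connected Lie group can be perturbed so as to acquire a relation \cite{Gl11}. For indiscrete groups generated by two parabolics, Martin \cite{Ma20} showed that a perturbation can be made to \emph{contain} any prescribed irreducible group generated by two parabolics. In Theorem~\ref{t:main}, the whole perturbed group is identified. Note also that a hyperbolic 3--manifold need not have any real Galois conjugate; punctured torus bundles never do \cite{Ca06}. We do not classify all $\xi$ for which $\rho_\xi$ is faithful, and we do not know whether Theorem~\ref{t:main} holds for $\PSL(2,\bC)$.
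\end{rem}

Let us describe the proof of Theorem~\ref{t:main}. Producing a real representation of a 3--manifold group near a given pair is not hard. The difficulty is to make it faithful, which we do by making it a Galois conjugate of the holonomy. The holonomies of Dehn fillings have bounded height, as was shown by Jeon \cite{Je14}. For suitable slopes they are points of small height, and Yuan's equidistribution theorem \cite{Yu08} then locates their conjugates. These accumulate at every real point of the geometric component of the cusped manifold at which all cusps are elliptic, and near such a point they are exactly real (Section~\ref{s:galois}). It remains to build cusped manifolds whose geometric component passes, with elliptic cusps, over \emph{every} dense pair, up to a change of generators and a small perturbation (Section~\ref{s:density}). For triangles, this rests on an irreducibility theorem for long chains of bendings (Section~\ref{s:irred}). Theorem~\ref{t:fixed-intro} is independent of the rest and is proved in Section~\ref{s:fixed}.

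\section{Coxeter extensions}\label{s:prelim}

We refer to \cite{Go03,KKLOT} for the facts in this section. For $w\in F_2$, the trace of $w$ is a polynomial $g_w\in\bZ[x,y,z]$ in the character. Characters which differ by a field automorphism of $\bC$ give representations with the same kernel. A real character close to that of an irreducible representation into $\SL(2,\bR)$ or $\SU(2)$ is the character of a nearby representation into the same group.

For $g\in\GL(2,\bC)$, put
\[g^0=g-\tfrac12\tr g,\qquad \tau(g)=(\tr g)^2/\det g-2.\]
Then $\tau(g)$ depends only on the image of $g$ in $\PSL(2,\bC)$, and $\tau(g^q)=2T_q(\tau(g)/2)$. Here and below, $T_q$ and $U_q$ are the Chebyshev polynomials.

Equip $\fsl=\fsl(\bC)$ with the form $\form{u,v}=-\frac12\tr uv$, and let
\[\cQ=\{v\in\fsl\mid\det v=1\}.\]
This quadric is simply connected, and its elements are the lifts of $\pi$--rotations. We have $uv+vu=-2\form{u,v}$ on $\fsl$, and $v^2=-1$ on $\cQ$. It follows that for $P,Q,R\in\cQ$,
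\begin{equation}\label{e:triple}
PQR=d-\form{Q,R}P+\form{R,P}Q-\form{P,Q}R,\qquad d:=\tfrac12\tr PQR.
\end{equation}
Up to sign, $d$ is the determinant of $(P,Q,R)$ in an orthonormal basis.

A representation $F_2\to\SL(2,\bC)$ with $\kappa\ne2$ has a \emph{Coxeter extension}: there are $P,Q,R\in\cQ$, unique up to a common sign, such that
\[X=-QR,\qquad Y=-RP,\qquad Z=-PQ.\]
Explicitly, $Q=(ZX-XZ)/\sqrt{2-\kappa}$, $R=QX$ and $P=ZQ$. We then have
\[x=2\form{Q,R},\quad y=2\form{R,P},\quad z=2\form{P,Q},\quad 4d^2=2-\kappa.\]
If the representation takes values in $\SL(2,\bR)$ or $\SU(2)$ and $\kappa<2$, then $P,Q,R$ lie in the same group.

\section{Torsion-free representations with a fixed cone angle}\label{s:fixed}

For $q\ge1$, define
\[w_q=(ZX^{-1}Z^{-1}X)^q(Z^{-1}X^{-1}ZX)^q,\qquad \Gamma_q=\form{X,Z\mid[X,w_q]=1}.\]
With $a=X^{-1}$ and $b=Z$, we have
\[w_qa=b^{\epsilon_1}a^{\epsilon_2}\cdots b^{\epsilon_{8q-1}},\qquad\epsilon_i=(-1)^{\lfloor i(4q-1)/8q\rfloor}.\]
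Thus $\Gamma_q$ is the group of the two-bridge link $\mathfrak b(8q,4q-1)$, a twisted Whitehead link. It is not a torus link, so it is hyperbolic \cite{Me84}.

The expressions $A_q=T_{2q}(d)$ and $B_q=d\,U_{2q-1}(d)$ are polynomials in $d^2$, hence in $\kappa$. Put
\[f_q=(A_q+B_q)xz-2A_qy\in\bQ[x,y,z].\]
The character variety of $\Gamma_q$ was computed by Tran \cite{Tr14}. We derive the part that we need in a form adapted to the level sets of $\kappa$.

\begin{lem}\label{l:whitehead}
The following hold for each $q\ge1$.
\begin{enumerate}
\item If $f_q(\xi)=0$ and $\kappa(\xi)\ne2$, then $\rho_\xi$ factors through $\Gamma_q$.
\item If $c\ne\pm2$ and $A_q\neq0$ at $\kappa=c$, then $\{f_q=0,\ \kappa=c\}$ is an irreducible curve on which $x$ is not constant.
\item The surface $\{f_q=0\}$ is irreducible, and contains the character of a lift of the holonomy of $\Gamma_q$.
\end{enumerate}
\end{lem}

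\begin{proof}
(1) Put $C=PQR$ and $R'=C^{2q}RC^{-2q}$. In $\PSL(2,\bC)$, we have $C^2=ZX^{-1}Z^{-1}X$ and $RC^{-2}R=Z^{-1}X^{-1}ZX$. Hence $w_q=R'R$ and $[X,w_q]=(QRR')^2$. From \eqref{e:triple} we compute
\[\tr(QR\,[C^0,R])=xz-2y,\qquad \tr(QR\,C^0RC^0)=-dxz,\]
where the first bracket is the Lie bracket. Since $C^{\pm2q}=A_q\pm(B_q/d)C^0$, this gives
\begin{equation}\label{e:relator}
\tr QRR'=(B_q/d)f_q.
\end{equation}
A matrix of trace zero has order two in $\PSL(2,\bC)$, and (1) follows.

(2) Eliminating $y$, we obtain the plane curve
\[z^2(1+ex^2)=c+2-x^2,\qquad e=(B_q^2/A_q^2-1)/4.\]
Here $c+2\ne0$ and $1+e(c+2)=d^2/A_q^2\ne0$. So the right side has two simple roots, neither of which is a root of $1+ex^2$, and the curve is irreducible.

(3) The level sets of $\kappa$ are irreducible cubic surfaces. On each of them $f_q$ agrees with a nonzero polynomial of degree at most two, because $A_q$ and $B_q$ have no common zero. So $\kappa$ is nonconstant on every component of $\{f_q=0\}$, and (2) shows that there is only one component.

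The holonomy of $\Gamma_q$ lifts to $\SL(2,\bC)$ \cite{Cu86}, and its character lies on a two--dimensional component of the character variety \cite{Th79}. Near this character, $C^{2q}$ is not central and so $B_q\ne0$. Moreover, $QRR'$ is not central, since $X$ is not an involution. As $(QRR')^2=\pm1$, we get $\tr QRR'=0$, and \eqref{e:relator} gives $f_q=0$.
\end{proof}

Fix $\theta\in(0,2\pi)\setminus\bQ\pi$. For $\kappa=-2\cos(\theta/2)$, we have $d=\pm\cos(\theta/4)$ and
\[A_q=\cos(q\theta/2)\ne0,\qquad B_q=\cot(\theta/4)\sin(q\theta/2).\]
Let $E_q\subseteq\bC^3$ be the irreducible curve $\{f_q=0,\ \kappa=-2\cos(\theta/2)\}$. We call a point of $E_q$ \emph{general} if $x$ is transcendental over $\bQ(\cos\theta)$. All but countably many points are general.

\begin{thm}\label{t:fixed}
Let $\theta\in(0,2\pi)\setminus\bQ\pi$.
\begin{enumerate}
\item Each nonempty open subset of $\fC_\theta$ contains a general point of $E_q$ for infinitely many $q$.
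\item For all sufficiently large $q$ and every general $\xi\in E_q$, the group $\rho_\xi(F_2)$ is torsion-free and not free.
\item If $\cos\theta$ is transcendental and $\xi\in E_q$ is general, then $\rho_\xi(F_2)\cong\Gamma_q$.
\end{enumerate}
\end{thm}

This implies Theorem~\ref{t:fixed-intro}, since for $\theta\in\bQ\pi$ the commutator $\rho_\xi[X,Y]$ is a nontrivial rotation of finite order.

\begin{proof}
(1) Inside $\fC_\theta$, the curve $E_q$ is the level set
\[\frac{2y}{xz}=1+\cot(\theta/4)\tan(q\theta/2).\]
The values on the right are dense in $\bR$. The function on the left is real analytic and nowhere locally constant. So every nonempty open set meets infinitely many of the curves $E_q$ in an arc.

(3) The field generated by $\xi$ has transcendence degree two. By Lemma~\ref{l:whitehead}(3), the point $\xi$ lies on no proper subvariety of $\{f_q=0\}$ defined over $\bQ$. For $w\in F_2$, the condition $\rho_\xi(w)=1$ is Zariski closed in $\{\kappa\ne2\}$ and defined over $\bQ$. If $w\ne1$ in $\Gamma_q$, then it fails at the holonomy, and therefore at $\xi$.

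(2) The image is nonabelian and $\rho_\xi$ is not faithful. As $F_2$ is Hopfian, the image is not free.

Suppose that $\rho_\xi(w)$ is nontrivial and of finite order. Then $g_w(\xi)=2\cos t\ne\pm2$ for some $t\in\bQ\pi$. Since $\xi$ is general, $g_w$ is equal to this constant on all of $E_q$.

Put $\zeta=e^{i\theta/4}$, $\nu=-i\zeta$ and $h=\nu+\nu^{-1}$, so that $h^2=\kappa+2$. At the character $(0,0,h)$, the elements $X$ and $Y$ are involutions generating an infinite dihedral group, and $Z$ has eigenvalues $\nu^{\pm1}$. Consider the class of $w$ in
\[H_1(F_2;\bZ/2)=\{0,[X],[Y],[Z]\}.\]
If it is $[X]$ or $[Y]$, then $g_w(0,0,h)=0$. Otherwise $g_w(0,0,h)=\pm(\nu^j+\nu^{-j})$ for some $j$, which is odd precisely when the class is $[Z]$. The same holds with the three coordinates permuted.

The points $(0,0,h)$ and $(h,0,0)$ lie on $E_q$, and $\nu$ is not a root of unity. It follows that $g_w$ vanishes on $E_q$, and that the class of $w$ is $[Y]$. Consequently
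\[g_w(0,\pm h,0)\in\{\pm(\nu^j+\nu^{-j})\}\quad\text{for some odd }j.\]
The points $(0,\pm h,0)$ do not lie on $E_q$, but we will reach one of them modulo a prime.

For all large $q$, there is a valuation ring of $\bC$ in which $2$ and $\zeta$ are units and $\zeta^{4q}\equiv-1$ modulo the maximal ideal. If $\zeta$ is transcendental, specialize it to a primitive $8q$--th root of unity. If $\zeta$ is algebraic, let $\Sigma$ consist of the places of $\bQ(\zeta)$ which are infinite, lie over $2$, or at which $\zeta$ is not a unit. The unit equation has finitely many solutions \cite[Chapter 5]{BG06}, so $\zeta^{4q}+1$ is a $\Sigma$--unit for only finitely many $q$. In both cases, extend the resulting valuation to $\bC$.

We then have $A_q=(\zeta^{2q}+\zeta^{-2q})/2\equiv0$. The identities $T_{2q}(0)=\pm1$ and $T_{2q}^2+(1-d^2)U_{2q-1}^2=1$ show that $B_q$ is a unit. Thus $\eta=2A_q/(A_q+B_q)\equiv0$. A solution of
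\[(1-\eta)y^2+2\eta y=h^2,\qquad x=z,\qquad x^2=\eta y\]
is an integral point of $E_q$ congruent to $(0,\pm h,0)$. Hence $\nu^j+\nu^{-j}\equiv0$, which means that $\zeta^{2j}\equiv1$. So $1\equiv\zeta^{4qj}\equiv(-1)^j=-1$, a contradiction.
\end{proof}

\section{Dehn fillings and their Galois conjugates}\label{s:galois}

\subsection{Links in a Heegaard splitting}
Let $S$ be the closed orientable surface of genus two, and let $H,H'$ be handlebodies with boundary $S$. A multicurve $\delta\subseteq S$ \emph{borders} $H$ if $H$ is an interval bundle over a compact surface, in such a way that the annuli lying over the boundary of that surface form a regular neighborhood of $\delta$. Given multicurves $\delta_1,\dots,\delta_k$, let $N$ be the exterior of the link
\[\bigcup_{i=1}^k\delta_i\times\{i\}\ \subseteq\ H\cup(S\times[0,k+1])\cup H'.\]
Two curves or multicurves \emph{cross} if their geometric intersection number is positive.

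\begin{lem}\label{l:hyp}
Suppose that $k\ge2$ and that
\begin{enumerate}[(i)]
\item $\delta_1$ borders $H$, and $\delta_k$ borders $H'$;
\item every component of $\delta_i$ crosses $\delta_j$ whenever $|i-j|=1$;
\item every essential simple closed curve in $S$ crosses some $\delta_i$.
\end{enumerate}
Then the interior of $N$ is hyperbolic of finite volume. Moreover, the components of $N\cap(S\times\{i\})$ are $\pi_1$--injective for $1\le i\le k$.
\end{lem}

\begin{proof}
Cut $N$ along these surfaces. The pieces are $N_0\cong H$, $N_k\cong H'$, and \emph{blocks} $N_1,\dots,N_{k-1}$ homeomorphic to $S\times[0,1]$. The pieces are irreducible, and by (i) the cutting surfaces are $\pi_1$--injective in them. So $N$ is irreducible and the surfaces are $\pi_1$--injective in $N$. In particular $\pi_1(N)$ contains a nonabelian free group. By Thurston's hyperbolization theorem \cite{Th82}, it suffices to show that every subgroup $A\cong\bZ^2$ of $\pi_1(N)$ is peripheral.

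Consider the Bass--Serre tree of the decomposition. Vertices over $N_0$ and $N_k$ have valence two, by (i). At a vertex over a block $N_i$, the edges correspond to the complementary regions in $\tilde S=\bH^2$ of the lifts of $\delta_i$ (\emph{lower} edges) and of $\delta_{i+1}$ (\emph{upper} edges). No vertex group contains $\bZ^2$. Hence $A$ acts by translations on a line $\ell$ in the tree, and some $1\ne a\in A$ fixes $\ell$ pointwise.

Suppose that at each of its block vertices, $\ell$ has one lower and one upper edge. Then $\ell$ runs from $N_0$ to $N_k$, and $a$ is represented by a closed curve in $S$ which can be homotoped off each $\delta_i$. This contradicts (ii) and (iii).

So $a$ fixes two edges of the same kind at some block vertex. Then it preserves a lift of a component $\gamma$ of the corresponding multicurve, and is conjugate to a power of $\gamma$. Let $\Pi\cong\bZ^2$ be the peripheral subgroup of $\gamma$ associated with this lift; it contains $a$. A lift of the boundary torus determines a line $\ell'$ in the tree, fixed by $a$, on which a meridian in $\Pi$ translates by two. At a block vertex of $\ell'$, the element $a$ fixes just two edges: they correspond to the two regions adjacent to the axis of $a$, and by (ii) no edge of the other kind is fixed. The other vertices of $\ell'$ have valence two. Thus $\ell'$ is the entire fixed set of $a$, and $\ell=\ell'$.

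Adjacent vertices lie over different pieces, so $A$ translates $\ell$ by even amounts. The pointwise stabilizer of $\ell$ preserves the lift of $\gamma$, so it is contained in $\Pi$. We conclude that $A\le\Pi$.
\end{proof}

Assume the hypotheses of the lemma, and let $r$ be the number of components of the link. Each has a meridian $\mu_j$, and a longitude $\lambda_j$ lying in a level surface. For $q\in\bZ^r$, let $N(q)$ be the Dehn filling along the slopes $\mu_j\lambda_j^{-q_j}$. This filling amounts to regluing the level surfaces by powers of Dehn twists. So $H$ is one side of a Heegaard splitting of $N(q)$, and $F_2=\pi_1(H)$ surjects onto $\pi_1(N(q))$.

We recall Thurston's Dehn filling theorem \cite{Th79,NZ85}. There is a holomorphic family of representations $\varrho_u\co\pi_1(N)\to\PSL(2,\bC)$, for $u$ near $0$ in $\bC^r$, such that $\varrho_0$ is the holonomy and
\[\tau(\varrho_u(\lambda_j))=2\cosh u_j,\qquad\tau(\varrho_u(\mu_j))=2\cosh v_j(u).\]
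Here $v_j(u)/u_j$ is holomorphic and nonzero at $0$. When $\min_jq_j$ is large, the equations
\begin{equation}\label{e:fill}
v_j(u)-q_ju_j=2\pi i\qquad(1\le j\le r)
\end{equation}
have a solution $u(q)$ near $0$. The manifold $N(q)$ is then hyperbolic with holonomy $\varrho_{u(q)}$, and its volume is less than that of $N$. The family $\varrho_u$ lifts to $\SL(2,\bC)$ \cite{Cu86}.

We also recall that a representation $\rho$ of $\pi_1(S)$ can be \emph{bent} along a simple closed curve $\gamma$ by an element $g$ commuting with $\rho(\gamma)$: cut the flat bundle along $\gamma$, and reglue it using $g$. By van Kampen's theorem, $\varrho_u$ restricts on the surfaces $S\times\{i+\frac12\}$ to representations $\rho_0,\dots,\rho_k$ with the following properties. The first factors through $\pi_1(H)$, the last factors through $\pi_1(H')$, and $\rho_i$ is obtained by bending $\rho_{i-1}$ along the components of $\delta_i$ by the images of their meridians.

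\subsection{Real conjugates}

\begin{defn}\label{d:model}
A \emph{model} for $N$ is a geometrically irreducible variety $\cY$ over $\bQ$ of dimension $r$, with regular functions $\tau_j,\sigma_j$ and a morphism $\chi\co\cY\to\mathbb A^3$ defined over $\bQ$, and with a holomorphic germ $p\co(\bC^r,0)\to\cY(\bC)$. We require that
\[\tau_j(p(u))=\tau(\varrho_u(\lambda_j)),\qquad\sigma_j(p(u))=\tau(\varrho_u(\mu_j)),\]
and that $\chi(p(u))$ be the character of a lift of the restriction of $\varrho_u$ to $\pi_1(H)$. A smooth point of $\cY(\bR)$ is \emph{elliptic} if all $\tau_j$ and $\sigma_j$ take values in $[-2,2]$ on a neighborhood of it in $\cY(\bR)$.
\end{defn}

\begin{prop}\label{p:galois}
Let $\cY$ be a model for $N$. There are closed hyperbolic Dehn fillings $M_n$ of $N$, and characters $\xi_n\in\bar\bQ^3$ with $\rho_{\xi_n}(F_2)\cong\pi_1(M_n)$, such that the following holds. If $y_0\in\cY(\bR)$ is elliptic and $O\subseteq\bR^3$ is a neighborhood of $\chi(y_0)$, then for all large $n$, a proportion bounded away from zero of the Galois conjugates of $\xi_n$ lie in $O$.
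\end{prop}

\begin{proof}
The map $\boldsymbol\tau=(\tau_1,\dots,\tau_r)$ sends the image of $p$ onto a set with nonempty interior. So $\boldsymbol\tau$ is dominant and generically finite, and the image of $p$ is Zariski dense. No $\sigma_j$ is constant.

The map $u\mapsto(u_j/(v_j(u)-2\pi i))_j$ is a local biholomorphism at $0$. By \eqref{e:fill} it sends $u(q)$ to $(1/q_1,\dots,1/q_r)$. A holomorphic germ vanishing at all such points with $\min_j q_j\ge n$ is zero. Hence for each $n$, the corresponding points $p(u(q))$ are Zariski dense in $\cY$.

Enumerate the proper subvarieties of $\cY$ defined over $\bQ$. Choose $q=q^{(n)}$ with $\min_jq_j\ge n$ so that $p_n=p(u(q))$ avoids the first $n$ of them. Thus the sequence $(p_n)$ is \emph{generic}: each proper subvariety contains only finitely many of its terms. Put $M_n=N(q)$ and $\xi_n=\chi(p_n)$. The traces of a closed hyperbolic 3--manifold are algebraic, so $\boldsymbol\tau(p_n)$ is algebraic. After discarding finitely many terms, so is $p_n$. We have
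\begin{equation}\label{e:cheb}
\sigma_j(p_n)=2T_{q_j}(\tau_j(p_n)/2).
\end{equation}

Let $\hat h$ be the canonical height on $\mathbb P^1$ of the map $t\mapsto t^2-2$. It differs from the Weil height by a bounded function, and $\hat h(2T_m(t/2))=m\hat h(t)$. The equilibrium measure of this map has support $[-2,2]$. Let $\bar\cY$ be the normalization of $(\mathbb P^1)^r$ in the function field of $\cY$. Let $\bar L$ be the pullback to $\bar\cY$ of $\mathcal O(1,\dots,1)$ with its canonical adelic metric. Since $\bar\cY\to(\mathbb P^1)^r$ is finite, $\bar L$ is ample and semipositive. By the projection formula $\bar\cY$ has height zero, and the height of a point is $h_{\bar L}=\sum_j\hat h\circ\tau_j$.

As $\bar L$ is ample, we have $\sum_j\hat h\circ\sigma_j\le c\,(h_{\bar L}+1)$ outside a proper subvariety, for some constant $c$. So \eqref{e:cheb} gives
\[n\,h_{\bar L}(p_n)\le c\,(h_{\bar L}(p_n)+1)\]
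for large $n$, and $h_{\bar L}(p_n)\to0$.

Yuan's theorem \cite[Theorem 3.1]{Yu08} concerns a projective variety over a number field with an ample semipositive adelic line bundle $\bar L$. It states that the Galois orbits of a generic sequence of points, whose heights tend to the height of the variety, equidistribute with respect to the normalized top power of $c_1(\bar L)$. In our case, wherever $\boldsymbol\tau$ is a local biholomorphism, this measure is a positive multiple of the pullback of a measure with support $[-2,2]^r$.

A neighborhood of $y_0$ in $\cY(\bR)$ is Zariski dense. After moving $y_0$ slightly, we may therefore assume that $\cY$ and $\bar\cY$ agree near $y_0$, that $\boldsymbol\tau$ is a local biholomorphism there, and that all $\tau_j(y_0)$ and $\sigma_j(y_0)$ lie in $(-2,2)$. Then each neighborhood of $y_0$ in $\cY(\bC)$ contains a proportion bounded away from zero of the conjugates of $p_n$, for large $n$.

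It remains to see that these conjugates are real. Near $y_0$, write $\tau_j=2\cos\phi_j$ and $\sigma_j=2\cos\psi_j$. The $\phi_j$ are holomorphic coordinates, and the real points are those at which all $\phi_j$ are real. The $\psi_j$ are holomorphic, and are real at real points. So on a small ball,
\[\max_j|\Im\psi_j|\le c'\max_j|\Im\phi_j|\]
for some constant $c'$. A conjugate of $p_n$ in this ball still satisfies \eqref{e:cheb}, that is, $\cos\psi_j=\cos q_j\phi_j$. Hence $|\Im\psi_j|=q_j|\Im\phi_j|$. For $n>c'$, this forces every $\phi_j$ to be real. Applying $\chi$ completes the proof.
\end{proof}

\section{Density of closed 3--manifold groups}\label{s:density}

\subsection{Hexagons}
The quotient of $S$ by the hyperelliptic involution is a sphere with six cone points of order two, and $\pi_1(S)$ is the even subgroup of its orbifold group
\[\pi=\form{I_1,\dots,I_6\mid I_1^2=\dots=I_6^2=I_1\cdots I_6=1}.\]
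A \emph{hexagon} is a point of
\[\cR=\{v\in\cQ^6\mid v_1\cdots v_6=-1\}.\]
It defines a homomorphism $\pi\to\GL(2,\bC)$ by $I_j\mapsto\sqrt{-1}\,v_j$, which restricts to $\rho_v\co\pi_1(S)\to\SL(2,\bC)$. This description of genus two representations is used by March\'e and Wolff \cite{MW19} in their study of the mapping class group action.

We say that $v$ is \emph{coplanar} if its entries do not span $\fsl$. In that case they anticommute with a nonzero element of $\fsl$, and $\rho_v$ is reducible. The group $\PSL(2,\bC)$ acts freely and with closed orbits on the non-coplanar hexagons. Let $\cX$ be the quotient. It is a variety over $\bQ$, whose coordinates are the products $\form{v_i,v_j}$ and the traces $\tr v_iv_jv_l$. We will see in Lemma~\ref{l:simply} that it is smooth and irreducible of dimension six. Hexagons in $\SL(2,\bR)$ or in $\SU(2)$ give real points of $\cX$.

Let $H$ be the handlebody in which the curves $I_3I_4$ and $I_6I_1$ bound discs. Then $\rho_v$ factors through $\pi_1(H)$ if and only if
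\[v=(P,Q,R,R,Q,P).\]
We identify $\pi_1(H)$ with $F_2$ so that $(P,Q,R)$ is the Coxeter extension. The non-coplanar hexagons of this form make up a subvariety $\cL\subseteq\cX$. It is the double cover $4d^2=2-\kappa\ne0$ of an open subset of $\bC^3$, so it is smooth and irreducible of dimension three.

A \emph{cut} is a word $b$ in the Hurwitz moves
\[(v_j,v_{j+1})\mapsto(v_jv_{j+1}v_j^{-1},v_j)\]
and their inverses. These moves are induced by homeomorphisms of the sphere. So $b$ determines a curve on the sphere enclosing three cone points, and this curve lifts to a separating curve $\gamma_b\subseteq S$. Every essential separating curve arises in this way. Write
\[w=b\cdot v,\qquad C_b=w_1w_2w_3.\]
Then $\rho_v(\gamma_b)=-C_b^2$. For the empty word, $\gamma_b$ is the curve $K=(I_1I_2I_3)^2$. It borders $H$, which is the product of a one-holed torus and an interval.

For $s\in\bC$ such that $g=1+sC_b^0$ is invertible, define the \emph{bending} of $v$ along $b$ with parameter $s$ to be
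\[b^{-1}\cdot(w_1,w_2,w_3,gw_4g^{-1},gw_5g^{-1},gw_6g^{-1}).\]
This bends $\rho_v$ along $\gamma_b$ by $g$. It does not change $C_b$, and it is undone by bending with parameter $-s$.

Let $c$ be a list of $|c|$ cuts. Let $\cV(c)\subseteq\cL\times\bC^{|c|}$ be the open set on which the successive bendings along the terms of $c$ are defined and non-coplanar. It contains $\cL\times\{0\}$. Sending a point to the final hexagon gives a morphism over $\bQ$,
\[\Phi_c\co\cV(c)\to\cX.\]
The following proposition is proved in the next section.

\begin{prop}\label{p:irred}
There is a list of cuts $c_0$ with the following properties.
\begin{enumerate}
\item If $c$ contains $c_0$ as a subsequence, then $\Phi_c$ is a submersion at each point of $\cL\times\{0\}$.
\item If $c_-$ and $c_+$ contain $c_0$ as a subsequence, then the fiber product $\cV(c_-)\times_{\cX}\cV(c_+)$ is geometrically irreducible of dimension $|c_-|+|c_+|$.
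\end{enumerate}
\end{prop}

\subsection{Triangles}
Theorem~\ref{t:triangles} follows from the next result and Proposition~\ref{p:galois}.

\begin{thm}\label{t:cone}
There is a manifold $N$ as in Lemma~\ref{l:hyp}, with a model $\cY$, such that every character of a representation of $F_2$ into $\SL(2,\bR)$ or $\SU(2)$ with $-2<\kappa<2$ is the image under $\chi$ of an elliptic point of $\cY$.
\end{thm}

\begin{proof}
Let $b_*$ be the cut which moves $v_1$ to the end, so that $b_*\cdot v=(v_2,\dots,v_6,v_1)$. Choose lists $c_-$ and $c_+$ which contain $c_0$ as a subsequence and begin with the empty word, and such that the second term of $c_-$ is $b_*$. Let $\delta_1,\dots,\delta_k$ be the curves of $c_-$, followed by those of $c_+$ in reverse order. By inserting further cuts, we arrange that consecutive curves are distinct and that the $\delta_i$ fill $S$. Distinct separating curves in genus two cross, and $\delta_1=\delta_k=K$. So Lemma~\ref{l:hyp} applies with $H'=H$, and gives a hyperbolic manifold $N$ with $k$ cusps. Put
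\[\cY=\cV(c_-)\times_\cX\cV(c_+).\]

A point of $\cY$ is a sequence of non-coplanar hexagons $v^0,\dots,v^k$, with $v^0,v^k\in\cL$, together with parameters $s_i$ such that $v^i$ is the bending of $v^{i-1}$ along the $i$--th cut by $1+s_iC_i^0$. Let $\chi$ be the character of $F_2$ given by $v^0$, and put
\[\tau_i=\tau(C_i^2),\qquad\sigma_i=\tau(1+s_iC_i^0).\]

We check that $\cY$ is a model. By Proposition~\ref{p:irred}, it is geometrically irreducible of dimension $k$. Lift $\varrho_u$ to $\SL(2,\bC)$, and let $\rho_0,\dots,\rho_k$ be its restrictions to the level surfaces. Each is irreducible for small $u$, because at $u=0$ it is discrete and faithful on a one-holed torus. The Coxeter extension gives $v^0\in\cL$ with $\rho_{v^0}=\rho_0$. Suppose that $\rho_{v^{i-1}}=\rho_{i-1}$. The matrix $\varrho_u(\mu_i)$ has nonzero trace, and commutes with the non-scalar matrix $C_i^2$. So it is a multiple of $1+s_iC_i^0$, where $s_i$ is holomorphic in $u$. Bending gives a non-coplanar hexagon $v^i$ with $\rho_{v^i}=\rho_i$. Since $\rho_k$ factors through $\pi_1(H)$, we have $v^k\in\cL$. This defines $p(u)$.

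Now take a representation as in the statement, and let $v^0=(P,Q,R,R,Q,P)$ come from its Coxeter extension. Put $s_1=0$. We have $|\tr C_1|=\sqrt{2-\kappa}<2$. For the second cut, $C_2=QRR=-Q$ has trace zero, and bending gives
\[v^2=(P',Q,R,R,Q,P'),\qquad P'=(1-s_2Q)P(1-s_2Q)^{-1}.\]
As $s_2$ ranges over $\bR$, the vector $P'$ is the rotation of $P$ about the axis $Q$ by an arbitrary angle other than $\pi$. So for some real $s_2$, the hexagon $v^2$ is coplanar. Hurwitz moves preserve the span of a hexagon, so at this value $\tr C_b=0$ for \emph{every} cut $b$. Change $s_2$ slightly. Then $v^2\in\cL$, and $|\tr C_b(v^2)|<2$ for the finitely many cuts in $c_-$ and $c_+$. Put $s_3=\dots=s_k=0$.

This defines a point $y_0\in\cY(\bR)$ over the given character. It is a smooth point of $\cY$, by Proposition~\ref{p:irred}(1) applied to $c_+$. At all nearby real points, $s_i$ is real and $\tr C_i\in(-2,2)$. Hence $\tau_i\in[-2,2]$ and $\det C_i^0>0$, so that
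\[\sigma_i=\frac{4}{1+s_i^2\det C_i^0}-2\in[-2,2].\]
Thus $y_0$ is elliptic.
\end{proof}

\subsection{Pairs with an elliptic generator}
For the remaining pairs we can bend along nonseparating curves, and the model is simply an open subset of affine space.

\begin{thm}\label{t:elliptic}
There is a manifold $N$ as in Lemma~\ref{l:hyp}, with a model $\cY$, having the following property. Let $X,Y\in\SL(2,\bR)$ be an irreducible pair such that $X$, $Y$, $Y^2$, $Y^3$ and $X^2Y^2$ are elliptic and $\tr X\neq0$. Then its character is a limit of images under $\chi$ of elliptic points of $\cY$.
\end{thm}

\begin{proof}
Write
\[\pi_1(S)=\form{\alpha,m,\beta,m'\mid[\alpha,m][\beta,m']=1},\]
where $m$ and $m'$ bound discs in $H$, and where $\alpha$ and $\beta$ map to $X$ and $Y$ in $\pi_1(H)$. The handlebody $H$ is an interval bundle over a one-holed Klein bottle, in which $X$ and $Y$ are one-sided curves and the boundary is $X^2Y^2$. Let $\delta_1$ be the corresponding curve bordering $H$. Put $\delta_2=\alpha$ and $\delta_3=m$. Let $\delta_4$ be a pants decomposition whose curves $\gamma_1,\gamma_2,\gamma_3$ have the homology classes
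\[\alpha+\beta,\qquad\alpha+2\beta,\qquad2\alpha+3\beta.\]
It exists because the mapping class group surjects onto $\mathrm{Sp}(4,\bZ)$. These curves cut $S$ into pairs of pants $F$ and $F'$, each adjacent to all three curves. Let $H'$ be the handlebody $F\times[0,1]$, bordered by $\delta_4$.

A curve disjoint from $\delta_1$ maps into the orientation subgroup of the Klein bottle group, so $\alpha$ crosses $\delta_1$. The curve $m$ crosses $\alpha$ and each $\gamma_j$. Hence Lemma~\ref{l:hyp} applies, and gives a hyperbolic manifold $N$ with six cusps.

Given $(\xi,s_1,s_2,s_3)\in\bC^6$ with $\kappa(\xi)\ne2$, let $\rho_0\co\pi_1(S)\to\SL(2,\bC)$ factor through $\pi_1(H)$ with character $\xi$. For $i\le3$, let $\rho_i\co\pi_1(S)\to\GL(2,\bC)$ be the bending of $\rho_{i-1}$ along $\delta_i$ by $g_i=1+s_i\rho_{i-1}(\delta_i)^0$. Let $\cY\subseteq\bC^6$ be the open set where the $g_i$ are invertible and $\rho_3$ is irreducible on $F$.

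The product structure of $H'$ identifies $F$ with $F'$. The flat bundle of $\rho_3$ consists of bundles over $F$ and $F'$, together with gluing isomorphisms $t_j$ along the curves $\gamma_j$. The two bundles have the same boundary traces and determinants. Being irreducible, they are isomorphic by a map $t$, which is unique up to a scalar and is found by solving linear equations. Bending along each $\gamma_j$ by $t_j^{-1}t$ replaces all the gluing maps by $t$, and so yields a bundle which extends over $H'$. If $\rho_3$ is Zariski dense on $F$, these are the only bending elements in $\PSL(2,\bC)$ with this effect.

For each of the six curves, let $\tau_j$ be the value of $\tau$ on the image of the curve, and let $\sigma_j$ be its value on the bending element. These are conjugation invariant rational functions with rational coefficients, so they are functions on $\cY$ defined over $\bQ$. Put $\chi(\xi,s)=\xi$. As in the previous proof, $\varrho_u$ determines $\xi,s_1,s_2,s_3$ holomorphically. It is Zariski dense on $F$ for small $u$, so its last three meridians are the elements $t_j^{-1}t$. Thus $\cY$ is a model.

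Now let $X,Y$ be as in the statement. Put $s_1=0$, and let $s_2\ne0$ be small and real. Then $g=1+s_2X^0$ is a small rotation, and $\rho_2$ sends $(\alpha,m,\beta,m')$ to $(X,g,Y,1)$. Since $g^0=s_2X^0$ and $\tr X\ne0$, there is a real $s_3$ for which $g_3$ is a multiple of $X^{-1}$. Bending along $m$ multiplies the image of $\alpha$ by $g_3$, so projectively $\rho_3$ sends $(\alpha,m,\beta,m')$ to $(1,g,Y,1)$. As $s_2\to0$, the element $\rho_3(\gamma_j)$ tends to $Y^j$.

So for small $s_2$, the six curves have elliptic images at their respective levels: these are $X^2Y^2$, $X$, $g$, and three elements close to $Y$, $Y^2$ and $Y^3$. This remains true at nearby points of $\bR^6$, and a dense open set of those lies in $\cY$. At such a point the bending elements are real and commute with elliptic elements, so they are rotations. The point is therefore elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
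Lift the given pair to $X,Y$ in $\SL(2,\bR)$ or $\SU(2)$. By Proposition~\ref{p:galois} and Section~\ref{s:prelim}, it suffices to approximate its character by images of elliptic points in one of our two models. We may first apply an automorphism of $F_2$, since this does not change the group generated.

The pair is irreducible, so $\kappa\ne2$. If $\kappa\le-2$, then the group is discrete \cite{Go03}. If $-2<\kappa<2$, then Theorem~\ref{t:cone} applies. This covers $G=\SO(3)$.

Suppose that $\kappa>2$. By \cite[Section 5.2]{Go03}, either the group is Fuchsian or some primitive element of $F_2$ is not hyperbolic. So after an automorphism and a small perturbation, $X$ is elliptic of infinite order. The traces of the elements $YX^k$ are then dense in an interval about $0$. Replacing $Y$ by one of them, we may assume that $\tr Y$ is nonzero and as small as we wish, while $\tr X^2Y$ stays bounded. Then $Y$, $Y^2$ and $Y^3$ are elliptic. Moreover,
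\[\tr X^2Y^2=\tr Y\cdot\tr X^2Y-\tr X^2\]
is close to $-\tr X^2\in(-2,2)$. So Theorem~\ref{t:elliptic} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:tuples}]
Suppose that two of the entries generate a dense subgroup of $G$; in $\SO(3)$ this holds after a small perturbation. Approximate them by a pair generating a closed hyperbolic 3--manifold group $\Gamma$. As $\Gamma$ is neither virtually solvable nor isomorphic to a Fuchsian group, it is dense in $G$. Approximate the other entries by elements of $\Gamma$.
\end{proof}

\section{Proof of Proposition~\ref{p:irred}}\label{s:irred}

We show that $\cX$ is simply connected and that bendings move in every direction at each of its points. Together, these facts force a long chain of bendings to have irreducible generic fibers. The use of trace functions to span the cotangent space goes back to Goldman and Xia \cite{GX11}. The idea that repetition improves the fibers of a morphism is familiar from convolutions of morphisms to algebraic groups \cite{GH19}. All varieties in this section are complex.

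\begin{lem}\label{l:simply}
The variety $\cX$ is smooth, irreducible and simply connected, of dimension six.
\end{lem}

\begin{proof}
The last entry of a hexagon is determined by the others, and $\cR$ is the hypersurface $\tr v_1\cdots v_5=0$ in $\cQ^5$. Varying $v_j$ moves the product $v_1\cdots v_6$ in the directions $\Ad(v_1\cdots v_{j-1})v_j^\perp$. These planes span $\fsl$ unless $v_j=\pm v_1$ for all $j$. Let $\cR'$ be the complement of the latter hexagons. It is smooth of dimension nine.

Project $\cR$ to $(v_1,\dots,v_4)\in\cQ^4$, and put $u=v_1v_2v_3v_4$. The fiber is
\[\{v_5\in\cQ\mid\form{v_5,u^0}=0\}.\]
Over $\{\tr u\ne\pm2\}$, this is a fiber bundle with fiber $\bC^*$. If $\tr u=\pm2$ and $u\ne\pm1$, the fiber consists of two disjoint reduced lines. The locus $u=\pm1$ has codimension three, and the fiber over it is $\cQ$. So the part of $\cR$ over $\{\tr u=\pm2\}$ has dimension at most eight, and $\cR$ is irreducible.

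We use Nori's lemma \cite[Lemma 1.5]{No83}. It applies to a dominant morphism of smooth connected varieties whose general fiber is connected, and whose fibers outside a set of codimension two each have a smooth point. It states that the fundamental group of the general fiber surjects onto the kernel of the induced map on fundamental groups. Since $\cQ^4$ is simply connected, $\pi_1(\cR')$ is generated by a loop in a fiber $\bC^*$.

Choose $P,Q,Q'\in\cQ$ with $P\ne\pm Q$ and $\form{Q,Q'}=0$. Over the point
\[(P,\ P,\ Q,\ Q\cos t+Q'\sin t),\]
the fiber for small $t\ne0$ is the fixed conic $\form{v_5,QQ'}=0$. For $t=0$ the fiber is all of $\cQ$, and it lies in $\cR'$. Hence the loop is null-homotopic, and $\cR'$ is simply connected.

The planes in $\fsl$ form a two--dimensional family, and each meets $\cQ$ in a curve. So the coplanar hexagons form a set of dimension at most $2+5=7$. Removing it from $\cR'$ does not change the fundamental group. The result is a principal bundle over $\cX$ with connected structure group $\PSL(2,\bC)$, and the lemma follows.
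\end{proof}

Each cut $b$ defines a vector field $\Xi_b$ on $\cX$, the derivative of bending at $s=0$.

\begin{lem}\label{l:span}
There is a finite list of cuts $B$ such that the fields $\Xi_b$, for $b\in B$, span the tangent space at every point of $\cX$.
\end{lem}

\begin{proof}
The tangent space at $v$ is $H^1(\pi,\fsl)$. This is the part of $H^1(\pi_1(S),\fsl)$ fixed by the hyperelliptic involution, so Goldman's symplectic form is nondegenerate on it. By \cite{Go86}, the infinitesimal bending along $\gamma_b$ by $\rho_v(\gamma_b)^0$ is dual, up to a nonzero constant, to the differential of $\tr\rho_v(\gamma_b)$. We have
\[\rho_v(\gamma_b)^0=-(\tr C_b)C_b^0,\qquad\tr\rho_v(\gamma_b)=2-(\tr C_b)^2.\]
So $\Xi_b$ is dual to a nonzero constant multiple of the differential of $\tr C_b$. This holds where $\tr C_b\ne0$, and everywhere by continuity. By the Noetherian property, it is enough to show that these differentials, over all cuts $b$, span each cotangent space.

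Let $\dot v$ be a tangent vector to $\cR$ at a non-coplanar hexagon $v$, annihilated by all of them. The same is then true of its image $\dot w$ at $w=b\cdot v$, for every $b$. Any three entries of a hexagon can be brought unchanged to the front by Hurwitz moves. So all $3\times3$ minors of $w$ have derivative zero. The coordinates of an entry in a basis formed by three of the entries are ratios of minors. Hence there is a unique linear map $A_b$ of $\fsl$ with $\dot w_j=A_bw_j$ for all $j$.

By \eqref{e:triple}, a product of an odd number of elements of $\cQ$ lying in a plane again lies in that plane. Therefore any five entries of a non-coplanar hexagon span $\fsl$. Two hexagons differing by one move have five entries in common, so $A_b=A$ is independent of $b$. Differentiating
\[w_jw_{j+1}w_j^{-1}=2\form{w_j,w_{j+1}}w_j-w_{j+1},\]
in which the left side is an entry of another such hexagon, we see that $\form{w_j,w_{j+1}}$ has derivative zero. Any two entries of $v$ can be made adjacent by Hurwitz moves. So all $\form{v_i,v_j}$ have derivative zero, and $A$ is skew-symmetric. This means that $\dot v$ is tangent to the conjugacy class of $v$.
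\end{proof}

In particular, $\Phi_c$ is dominant whenever $c$ contains $B$ as a subsequence.

\begin{lem}\label{l:fiber}
There is a list of cuts $c_1$ such that, for every list $c$ containing $c_1$ as a subsequence, $\Phi_c$ is dominant with geometrically irreducible generic fiber.
\end{lem}

\begin{proof}
For a list $c$ with $\Phi_c$ dominant, let $\cX_c$ be the normalization of $\cX$ in the algebraic closure of $\bC(\cX)$ in $\bC(\cV(c))$. Write $\deg c$ for the degree of the finite morphism $\cX_c\to\cX$. The generic fiber of $\Phi_c$ is geometrically irreducible if and only if $\deg c=1$. Since $\cV(c)$ is normal, $\Phi_c$ lifts to a morphism $\cV(c)\to\cX_c$.

If $c'$ contains $c$ as a subsequence, then setting the extra parameters to zero embeds $\cV(c)$ in $\cV(c')$. The composite $\cV(c)\to\cX_{c'}$ is dominant, so $\deg c'\le\deg c$. Let $c_1$ have the least degree among all lists for which it is defined. It suffices to show that this degree is one.

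Let $c'$ be $c_1$ followed by $B$. Let $D\subseteq\cX\times\bC^{|B|}$ be the open set on which the successive bendings along $B$ are defined and non-coplanar, and let $\Psi\co D\to\cX$ give the final hexagon. Let $\tilde D$ be the preimage of $D$ in $\cX_{c_1}\times\bC^{|B|}$. The field $\bC(\cX_{c_1})$ is algebraically closed in $\bC(\cV(c_1))$. Adjoining the bending parameters as indeterminates, we see that $\bC(\tilde D)$ is algebraically closed in $\bC(\cV(c'))$. It contains $\Psi^*\bC(\cX)$, and therefore contains $\bC(\cX_{c'})$. As $\tilde D$ is normal, $\Psi$ lifts to a morphism
\[\tilde\Psi\co\tilde D\to\cX_{c'}.\]
The restriction $\tilde\Psi(\cdot,0)\co\cX_{c_1}\to\cX_{c'}$ is a morphism of finite covers of $\cX$. It is surjective, and so $\deg c'=\deg c_1$ by minimality.

Take a point $\tilde v\in\cX_{c_1}$ over $v\in\cX$. By Lemma~\ref{l:span}, the map $s\mapsto\Psi(v,s)$ is a submersion at $0$. Composing a local section of it with $s\mapsto\tilde\Psi(\tilde v,s)$ gives a local holomorphic section of $\cX_{c'}\to\cX$ through $\tilde\Psi(\tilde v,0)$. Thus there is a local section through every point of $\cX_{c'}$. A normal variety is locally irreducible, so $\cX_{c'}\to\cX$ is a local isomorphism. It is then a connected finite covering, and has degree one by Lemma~\ref{l:simply}.
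\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:irred}]
Let $c_0$ consist of $c_1$ followed by four copies of $B$. Part (1) follows from Lemma~\ref{l:span}.

Let $c$ contain $c_0$ as a subsequence. We claim that the critical set of $\Phi_c$ has codimension at least four in $\cV(c)$. The list $c$ has four disjoint stretches of consecutive terms, each containing $B$ as a subsequence. Fix the hexagon at the start of one stretch, and consider the map from the parameters of that stretch to $\cX$. It is a submersion at $0$, hence outside a proper algebraic subset. For fixed parameters, the later bendings are local isomorphisms of $\cX$. So at a critical point of $\Phi_c$, the parameters of each of the four stretches lie in a proper algebraic subset determined by the earlier data. The claim follows.

Write $\cV_\pm=\cV(c_\pm)$ and $\Phi_\pm=\Phi_{c_\pm}$. Let $\cY_0$ be an irreducible component of $\cY=\cV_-\times_\cX\cV_+$. Since $\cX$ is smooth of dimension six,
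\[\dim\cY_0\ge\dim\cV_-+\dim\cV_+-6=|c_-|+|c_+|.\]
A point of $\cV_+$ is determined by its image in $\cX$ and its parameters, so the fibers of $\Phi_+$ have dimension at most $|c_+|$. Hence the image of $\cY_0$ in $\cV_-$ has dimension at least $|c_-|$, that is, codimension at most three. By the claim, it is not contained in the critical set of $\Phi_-$. The same holds with the signs exchanged.

So both $\Phi_-$ and $\Phi_+$ are submersions at a general point of $\cY_0$. It follows that $\cY_0$ has dimension $|c_-|+|c_+|$ and dominates $\cX$. By Lemma~\ref{l:fiber}, the generic fiber of $\cY\to\cX$ is a product of two geometrically irreducible varieties, and so is irreducible. Therefore $\cY_0$ is the only component of $\cY$.
\end{proof}

\end{document}
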